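\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\debar}{\bar{\partial}}

\begin{document}

\title[Formality for hyper-holomorphic bundles]{Formality for hyper-holomorphic bundles\\ from a single Weitzenb\"ock formula}
\author{Claude}
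\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Meazzini and Onorati that the Dolbeault algebra of endomorphisms of a projectively hyper-holomorphic vector bundle on a compact hyper-K\"ahler manifold is associatively formal. The proof rests on the Hodge theorem and one local computation. It makes no use of K\"ahler identities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A DG algebra is formal when its quasi-isomorphism type is that of its cohomology. Deligne, Griffiths, Morgan and Sullivan~\cite{DGMS} derived this property for the de Rham algebra of a compact K\"ahler manifold from the $dd^c$-lemma. Goldman and Millson~\cite{GM} brought their method into deformation theory, where formality forces a deformation space to be cut out by quadrics.

For sheaves on K3 surfaces, Kaledin--Lehn~\cite{KL} and Zhang~\cite{Zh} proved formality results for derived endomorphisms by applying Kaledin's theorem on formality in families~\cite{Ka} to the twistor family. In higher dimension the natural objects are Verbitsky's projectively hyper-holomorphic bundles. For a stable bundle $E$ of this kind, Verbitsky~\cite{Ve96} showed that the deformation space is quadratic, and Beckmann~\cite[Theorem~6.1]{Be} that the derived endomorphism algebra of $E^{\oplus k}$ is formal. The general statement is due to Meazzini and Onorati~\cite[Theorem~4.3]{MO}, and the aim of this note is to simplify its proof.

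\begin{thm*}[Theorem~\ref{thm:main}]
On a compact hyper-K\"ahler manifold, the associative DG algebra
\[ \left(A^{0,\ast}(End(E)),\debar\right) \]
is formal for every holomorphic vector bundle $E$ carrying a projectively hyper-holomorphic connection.
\end{thm*}

The proof in~\cite{MO} has three stages. A second differential $\debar_J$ anticommuting with $\debar$ is obtained from the quaternionic Dolbeault complex of~\cite{Ve07}, which is built from the weight decomposition of forms under $\SU(2)$. Next, the $\debar\debar_J$-lemma is quoted from~\cite[Section~4]{Ve96}. This is where the main work lies: Verbitsky starts from the K\"ahler identities for the induced complex structures, deduces twisted commutation relations with a Lefschetz operator, compares several Laplacians, and concludes with the Green operator. The last stage is the diagram chase of~\cite{DGMS}.

We use instead one identity. Write the Dirac operator $D=\debar+\debar^\ast$ in an orthonormal frame as $\sum_j c_j\nabla_{e_j}$, and let a quaternion $q$ act on the direction of differentiation:
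\[ D_q=\sum_j c_j\nabla_{qe_j}. \]
The square of $D_q$ involves $q$ only through the metric and the curvature. Both are invariant under unit quaternions, so
\[ D_q^2=|q|^2D^2. \]
It follows that the degree one part $\delta$ of $D_J$ has the same Laplacian as $\debar$ and anticommutes with $D$. Then $D$ maps the image of $\delta$ onto itself, which makes this image acyclic, and formality follows. No Lefschetz operator, K\"ahler identity, representation theory or twistor space is needed. Beyond elementary Riemannian geometry we quote only the Hodge theorem for $\debar$. The $\debar\debar_J$-lemma is a by-product (Remark~\ref{rmk:ddlemma}).

The objects in this argument are known. The operator $\delta$ is $\debar_J$ up to sign, and the relations it satisfies are Verbitsky's~\cite{Ve96,Ve07}. Comparing an algebra with its cohomology through the kernel of a second differential is the idea of~\cite{DGMS}, applied to the present problem in~\cite{MO}. Twisting a Dirac operator by a parallel complex structure without changing its square is classical in K\"ahler spin geometry, see Michelsohn~\cite{Mi} and Kirchberg~\cite[Section~1]{Ki}; quaternionic twists were used by Hijazi and Milhorat~\cite{HM}. For hyper-holomorphic bundles, a family of Dirac operators indexed by quaternions occurs in the work of Gerasimov and Kotov on torsion forms~\cite{GK}. Leung and Yau~\cite{LY} remark that their approach through the Lichnerowicz formula reproves Verbitsky's comparison of the Dolbeault Laplacians of different induced complex structures. Our contribution is the direct passage from the formula for $D_q^2$ to formality.

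\subsection*{Structure of the paper}
Section~\ref{sec:criterion} contains the algebraic step. In Section~\ref{sec:connections} we fix the geometric setting, and in Section~\ref{sec:dirac} we compute $D_q^2$. The theorem is deduced in Section~\ref{sec:formality}.

\section{A formality criterion}\label{sec:criterion}

All DG algebras are associative and defined over $\CC$.

\begin{defn}
A DG algebra $A$ is \emph{formal} if there are quasi-isomorphisms of DG algebras $A\leftarrow B\rightarrow\oH(A)$, where the cohomology $\oH(A)$ is given the zero differential.
\end{defn}

Let $(A,d)$ be a DG algebra with a positive definite hermitian product for which different degrees are orthogonal, and let $\delta$ be a derivation of $A$ of degree $1$. Suppose that $d$ and $\delta$ have adjoints $d^\ast,\delta^\ast\colon A\to A$, and set
\[ D=d+d^\ast,\qquad \Delta=D^2=dd^\ast+d^\ast d,\qquad \cH=\ker\Delta. \]

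\begin{prop}\label{prop:criterion}
Assume that
\[ A=\cH+\Delta A,\qquad (\delta+\delta^\ast)^2=\Delta,\qquad D\delta=-\delta D. \]
Then $(A,d)$ is formal.
\end{prop}

\begin{proof}
The degree $2$ parts of the last two assumptions read $\delta^2=0$ and $d\delta=-\delta d$. By the Leibniz rule, $B=\ker\delta$ is then a DG subalgebra of $(A,d)$ and $N=\delta A$ is a two-sided DG ideal of $B$.

Let $T$ be either $d$ or $\delta$, so that $T^2=0$ and $(T+T^\ast)^2=\Delta$. Since $\langle\Delta a,a\rangle=\|Ta\|^2+\|T^\ast a\|^2$, the space $\cH$ is killed by $T$ and orthogonal to $TA$. Since $\langle T(T+T^\ast)y,y\rangle=\|T^\ast y\|^2$, we also have:
\begin{equation}\label{eq:closed}
\text{if $x=(T+T^\ast)y$ and $Tx=0$, then $x=Ty$.}
\end{equation}
The first assumption gives $A=\cH+(T+T^\ast)A$. Hence \eqref{eq:closed} yields
\begin{equation}\label{eq:kernels}
\ker d=\cH\oplus dA,\qquad B=\cH\oplus N.
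\end{equation}
Moreover,
\[ N=\delta(\cH+DA)=\delta DA=D\delta A=DN. \]
Thus a $d$-closed $x\in N$ equals $Dy$ for some $y\in N$, and $x=dy$ by \eqref{eq:closed}. In other words, $(N,d)$ is acyclic.

By \eqref{eq:kernels}, the inclusions of the complex $(\cH,0)$ into $(A,d)$ and into $(B,d)$ are now both quasi-isomorphisms. Therefore so are the morphisms of DG algebras
\begin{equation}\label{eq:zigzag}
A\longleftarrow B\longrightarrow B/N.
\end{equation}
The differential of $B/N$ vanishes because $d\cH=0$. So $B/N$ is its own cohomology, which \eqref{eq:zigzag} identifies with the algebra $\oH(A)$.
\end{proof}

\section{Hyper-holomorphic connections}\label{sec:connections}

Let $(M,g,I,J,K)$ be a compact hyper-K\"ahler manifold: $I$, $J$ and $K=IJ=-JI$ are orthogonal complex structures, parallel for the Levi-Civita connection. We do not assume that $M$ is irreducible or simply connected. Types of forms and holomorphic bundles always refer to $I$. Each quaternion $q\in\HH=\RR\oplus\RR I\oplus\RR J\oplus\RR K$ is a parallel endomorphism of the real tangent bundle, and $g(qu,qv)=|q|^2g(u,v)$.

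A $2$-form $\Theta$, possibly with values in a vector bundle, is \emph{$\SU(2)$-invariant} if it is preserved by the unit quaternions. Equivalently,
\[ \Theta(qu,qv)=|q|^2\,\Theta(u,v)\qquad\text{for all }q\in\HH. \]

\begin{defn}[\cite{Ve96,MO}]
The Chern connection of a hermitian holomorphic vector bundle is \emph{hyper-holomorphic} if its curvature is $\SU(2)$-invariant. A Chern connection on $E$ is \emph{projectively hyper-holomorphic} if the connection it induces on $End(E)$ is hyper-holomorphic.
\end{defn}

Fix a hermitian holomorphic bundle $F$ with hyper-holomorphic Chern connection, and put $S=\Lambda^{0,\ast}\otimes F$. The smooth sections of $S$ form the space $A^{0,\ast}(F)$. We write $\nabla$ for the unitary connection on $S$ induced by the Levi-Civita connection and the connection of $F$, and $R$ for its curvature.

\begin{lemma}\label{lemma:curvature}
The curvature $R$ is $\SU(2)$-invariant.
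\end{lemma}

\begin{proof}
The endomorphism $R(u,v)$ is the sum of the curvature of $F$ and the action of the Riemann curvature $R^g(u,v)$ on forms, so it suffices to treat $R^g$. A quaternion $q$ is parallel, hence commutes with every $R^g(w,z)$. By the pair symmetry of the Riemann tensor,
\[ g(R^g(qu,qv)w,z)=g(R^g(w,z)qu,qv)=|q|^2g(R^g(w,z)u,v)=|q|^2g(R^g(u,v)w,z).\qedhere \]
\end{proof}

\section{The quaternionic family of Dirac operators}\label{sec:dirac}

Let $(e_j)$ be a local orthonormal frame of the real tangent bundle, with dual frame $(e^j)$. Let $\xi_j$ be the $(0,1)$-part of $e^j$, and let $\varepsilon_j$ be the endomorphism $\xi_j\wedge-$ of $S$. For $q\in\HH$ we define an operator of degree $1$ on $A^{0,\ast}(F)$ by
\begin{equation}\label{eq:dq}
d_q=\sum_j\varepsilon_j\nabla_{qe_j}.
\end{equation}
It is independent of the frame and $\RR$-linear in $q$. We denote by $d_q^\ast$ its formal adjoint for the $L^2$ product, and set
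\[ D_q=d_q+d_q^\ast,\qquad c_j=\varepsilon_j-\varepsilon_j^\ast. \]
To compute at a point $p$, we always choose a frame whose covariant derivative vanishes at $p$. The covariant derivatives of $qe_j$, $\varepsilon_j$ and $c_j$ then vanish at $p$ as well.

\begin{lemma}\label{lemma:basic}
For every $q\in\HH$ and all $j,k$ we have:
\begin{enumerate}
\item $d_1=\debar$ and $d_{qI}=-i\,d_q$;
\item $D_q=\sum_jc_j\nabla_{qe_j}$;
\item $c_jc_k+c_kc_j=-g(e_j,e_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Levi-Civita connection is torsion free, so the exterior covariant derivative of an $F$-valued form $s$ is $\sum_je^j\wedge\nabla_{e_j}s$. For $s$ of type $(0,m)$, its component of type $(0,m+1)$ is $d_1s$. Thus $d_1=\debar$. The tensor $\sum_j\xi_j\otimes e_j$ is the projection onto $T^{0,1}$, where $I$ acts as $-i$. Hence $\sum_j\xi_j\otimes qIe_j=-i\sum_j\xi_j\otimes qe_j$, which is the second equality.

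(2) For sections $s,t$ of $S$, the complex vector field $\sum_j(\varepsilon_js,t)\,qe_j$ is globally defined; here $(-,-)$ is the pointwise hermitian product. Its divergence is
\[ (d_qs,t)+\Big(s,\sum_j\varepsilon_j^\ast\nabla_{qe_j}t\Big). \]
Integrating over $M$ gives $d_q^\ast=-\sum_j\varepsilon_j^\ast\nabla_{qe_j}$.

(3) The adjoint of exterior multiplication is contraction, so $\varepsilon_j\varepsilon_k^\ast+\varepsilon_k^\ast\varepsilon_j=(\xi_j,\xi_k)$. The $\varepsilon_j$ anticommute with each other, as do their adjoints. Therefore $c_jc_k+c_kc_j=-2\operatorname{Re}(\xi_j,\xi_k)$. This equals $-g(e_j,e_k)$, because $e^j=\xi_j+\bar\xi_j$ and forms of different types are orthogonal.
\end{proof}

In particular $D=D_1$ is $\debar+\debar^\ast$, and $\Delta=D^2$ is the Dolbeault Laplacian. The next computation is the Weitzenb\"ock formula for $D_q$.

\begin{prop}\label{prop:square}
For every $q\in\HH$ we have $D_q^2=|q|^2\Delta$.
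\end{prop}

\begin{proof}
We may assume $|q|=1$. Let $\nabla^2_{u,v}=\nabla_u\nabla_v-\nabla_{\nabla_uv}$ be the second covariant derivative. It is tensorial in $u$ and $v$, and $\nabla^2_{u,v}-\nabla^2_{v,u}=R(u,v)$. By items (2) and (3) of Lemma~\ref{lemma:basic},
\[ D_q^2=\sum_{j,k}c_jc_k\nabla^2_{qe_j,qe_k}
=-\frac12\sum_j\nabla^2_{qe_j,qe_j}+\sum_{j<k}c_jc_k\,R(qe_j,qe_k). \]
The first sum on the right is the trace of $\nabla^2$ in the orthonormal frame $(qe_j)$, so it does not depend on $q$. Neither does the second, by Lemma~\ref{lemma:curvature}. Hence $D_q^2=D_1^2$.
\end{proof}

\begin{cor}\label{cor:delta}
The operator $\delta=d_J$ satisfies $(\delta+\delta^\ast)^2=\Delta$ and $D\delta=-\delta D$.
\end{cor}

\begin{proof}
The first equality is the case $q=J$. The case $q=1+J$ reads $(D+D_J)^2=2\Delta=D^2+D_J^2$, so $D$ anticommutes with $D_J$. Likewise it anticommutes with $D_K$. Since $K=-JI$, Lemma~\ref{lemma:basic}(1) gives $d_K=i\delta$. Thus $D_K=i(\delta-\delta^\ast)$ and $2\delta=D_J-iD_K$, so $D$ anticommutes with $\delta$.
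\end{proof}

\section{Formality of the Dolbeault algebra}\label{sec:formality}

We use the Hodge theorem in the following form~\cite[Chapter~IV]{We}: for a hermitian holomorphic vector bundle $F$ on a compact hermitian manifold, the Dolbeault Laplacian satisfies
\begin{equation}\label{eq:hodge}
A^{0,\ast}(F)=\ker\Delta\oplus\Delta A^{0,\ast}(F).
\end{equation}

\begin{thm}\label{thm:main}
Let $M$ be a compact hyper-K\"ahler manifold. If a holomorphic vector bundle $E$ on $(M,I)$ carries a projectively hyper-holomorphic connection, then the associative DG algebra $\left(A^{0,\ast}(End(E)),\debar\right)$ is formal.
\end{thm}

\begin{proof}
Apply Section~\ref{sec:dirac} to $F=End(E)$, and put $A=A^{0,\ast}(F)$, $d=\debar$ and $\delta=d_J$. The connection of $F$ is induced from $E$, so composition of endomorphisms is parallel. The wedge product is parallel too, hence each $\nabla_v$ is a derivation of $A$ of degree $0$. For $a\in A^m$ and $b\in A$ we get
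\[ \delta(ab)=\sum_j\xi_j\wedge\big((\nabla_{Je_j}a)\,b+a\,(\nabla_{Je_j}b)\big)=(\delta a)\,b+(-1)^ma\,(\delta b). \]
Thus $\delta$ is a derivation of degree $1$. The assumptions of Proposition~\ref{prop:criterion} hold by \eqref{eq:hodge} and Corollary~\ref{cor:delta}.
\end{proof}

\begin{rmk}\label{rmk:ddlemma}
Theorem~4.3 of~\cite{MO} also records that $\debar$ and $\debar_J=J^{-1}\circ\nabla^{1,0}\circ J$ make $A$ a \emph{DGMS algebra}. This means that they are anticommuting derivations of square zero, and that
\[ \ker\debar\cap\ker\debar_J\cap(\debar A+\debar_JA)=\debar\debar_JA. \]
Our proof contains this statement. Since $J$ is parallel and acts multiplicatively on forms, $\debar_J=\sum_j(J^{-1}e^j)^{0,1}\wedge\nabla_{e_j}=\pm\delta$, the sign depending on the convention for the action of $J$ on covectors. In the notation of the proof of Proposition~\ref{prop:criterion}, an element of the left hand side lies in $B$ and is orthogonal to $\cH$, so it lies in $N$. As $N$ is acyclic, it lies in $\debar N=\debar\delta A$. The opposite inclusion is clear.
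\end{rmk}

\begin{rmk}
The maps \eqref{eq:zigzag} preserve commutators, so the Dolbeault DG Lie algebra of $E$ is formal as well. Verbitsky's quadraticity theorem follows from this as in~\cite[Section~4]{MO}. Note also that the proof of Theorem~\ref{thm:main} applies unchanged to any bundle of algebras $F$ with a hyper-holomorphic connection for which the product is parallel. Compare~\cite[Theorem~B]{MO25}, which treats endomorphisms of twisted bundles.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Be} T.~Beckmann, \emph{Atomic objects on hyper-K\"ahler manifolds}, arXiv:2202.01184.

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{GK} A.~Gerasimov, A.~Kotov, \emph{Transgression on hyperk\"ahler manifolds and generalized higher torsion forms}, arXiv:math/0012248.

\bibitem{GM} W.~Goldman, J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

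\bibitem{HM} O.~Hijazi, J.-L.~Milhorat, \emph{Minoration des valeurs propres de l'op\'erateur de Dirac sur les vari\'et\'es spin K\"ahler-quaternioniennes}, J. Math. Pures Appl. \textbf{74} (1995), 387--414.

\bibitem{Ka} D.~Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. \textbf{7} (2007), 643--652.

\bibitem{KL} D.~Kaledin, M.~Lehn, \emph{Local structure of hyperk\"ahler singularities in O'Grady's examples}, Mosc. Math. J. \textbf{7} (2007), 653--672.

\bibitem{Ki} K.-D.~Kirchberg, \emph{Holomorphic spinors and the Dirac equation}, arXiv:math/9802050.

\bibitem{LY} N.~C.~Leung, Y.~Yau, \emph{Hidden $\operatorname{Sp}(1)$-symmetry and brane quantization on hyperK\"ahler manifolds}, arXiv:2303.14992.

\bibitem{MO} F.~Meazzini, C.~Onorati, \emph{Hyper-holomorphic connections on vector bundles on hyper-K\"ahler manifolds}, Math. Z. \textbf{303} (2023), article 17. Numbering refers to arXiv:2204.04075.

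\bibitem{MO25} F.~Meazzini, C.~Onorati, \emph{Deformations of twisted sheaves and formality results}, arXiv:2509.03180.

\bibitem{Mi} M.-L.~Michelsohn, \emph{Clifford and spinor cohomology of K\"ahler manifolds}, Amer. J. Math. \textbf{102} (1980), 1083--1146.

\bibitem{Ve96} M.~Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. \textbf{5} (1996), 633--669.

\bibitem{Ve07} M.~Verbitsky, \emph{Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds}, Compos. Math. \textbf{143} (2007), 1576--1592.

\bibitem{We} R.~O.~Wells, \emph{Differential analysis on complex manifolds}, third edition, Graduate Texts in Mathematics 65, Springer, 2008.

\bibitem{Zh} Z.~Zhang, \emph{A note on formality and singularities of moduli spaces}, Mosc. Math. J. \textbf{12} (2012), 863--879.

\end{thebibliography}

\end{document}
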